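# A short proof of the subquadratic approximation schemes for edit distance and LCS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mao and Rubinstein showed that edit distance and the longest common subsequence can be approximated within a factor $1\pm\varepsilon$ in randomized time $n^2/2^{\log^{\Omega(1)}n}$. We give a short proof that treats both problems by one argument and uses no earlier approximation algorithm. The main new ingredient is a one-line multilevel estimator. Its additive error is so small that no multiplicative analysis of the sampling is needed.

## 1. Introduction

Let $X,Y$ be strings of total length $n$. Dynamic programming computes their edit distance $\mathrm{ED}(X,Y)$ and the length $\mathrm{LCS}(X,Y)$ of a longest common subsequence in time $O(n^2)$. Under SETH, neither can be computed exactly in time $n^{2-\Omega(1)}$ [BI, ABW, BK].

**Previous results.** Constant-factor approximations of ED in truly subquadratic time began with [CDGKS] and were improved in [GRS, AN]. Gorbachev [Gor] recently reached factor exactly 3. For LCS, a factor $n^{o(1)}$ is achievable in linear time [Nos].

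Mao and Rubinstein [MR, Theorems 6.1 and 7.1] gave approximation schemes for both problems with running time $n^2/2^{\log^{\Omega(1)}n}$. Their parameters save a factor $2^{\Omega(\log^{0.009}n)}$. For ED alone, a later OpenAI preprint [OAI] achieves expected time $n^{1+o(1)}$, by a long argument that combines precision sampling, online learning and Frank–Wolfe optimization. The only earlier proof I know of that covers both problems is [MR].

We prove the Mao–Rubinstein theorem in the following form. The model is a randomized word RAM in which a letter fits in a word.

**Theorem 1.** *Let $\ell=\lfloor(\log_2 n)^{1/10}\rfloor$. There are randomized algorithms with worst-case running time $O(n^2/2^{\ell})$ that output, with probability at least $1-1/n$,*

1. *an edit script of cost at most $(1+O(1/\ell))\,\mathrm{ED}(X,Y)$;*
2. *a common subsequence of length at least $(1-O(1/\ell))\,\mathrm{LCS}(X,Y)$.*

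For fixed $\varepsilon>0$, the relative error is below $\varepsilon$ once $n$ is large, and smaller inputs can be solved exactly. So Theorem 1 contains both main theorems of [MR]. The constants and the exponent $1/10$ are not optimized.

**What is new.** The contribution is the proof. We keep the plan of [MR]: cut the alignment grid along antidiagonals, force the alignment to be straight at random scales, and read only a few random strips. Two ideas shorten its execution.

- **Sample corrections instead of values.** In [MR], the values of subproblems are sampled. Controlling the multiplicative error then takes balance estimates for the optimal path, a percolation bound, a clipped estimator for LCS, and a constant-factor approximation algorithm for ED. We use a coarse estimate everywhere and sample only its difference from a finer one. One application of Hoeffding's inequality and an induction (Lemma 5) replace all four components.

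- **Count split pairs.** We bound the loss from straightening by the number of aligned pairs that the new cuts split. This number is the difference between a counting function on $X$ and one on $Y$, and each can be studied separately. One lemma (Lemma 3) then covers both problems. The scaled tree deviation and the "hitter" analysis that [MR] use for LCS are not needed.

Sampling corrections is the principle of multilevel Monte Carlo [Hei, Gil], applied to nested expectations in [BJK]. Different precisions for different subproblems also appear in [AKO, OAI]. Lemma 2 is the entropy argument of [MR, Appendix B], which we prove for arbitrary nested partitions.

**Tools.** Besides textbook dynamic programming and elementary inequalities, we use three classical facts.

- *Hoeffding's inequality* [Hoe]. For independent uniform signs $\sigma_1,\dots,\sigma_m$, reals $d_i$ and $\theta>0$,
$$\Pr\Big[\big|\textstyle\sum_i\sigma_id_i\big|>\theta m\max_i|d_i|\Big]\le 2e^{-\theta^2m/2}.$$
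- *Pinsker's inequality* [CT]. Probability densities $u,v$ satisfy $\int u\ln(u/v)\ge\frac12\|u-v\|_1^2$.
- *Small values* ([Ukk] for ED, [Hir] for LCS). Given $t\ge1$, in time $O(nt+n\log n)$ one can either find an optimal solution or correctly report that the optimal value exceeds $t$.

## 2. Boxes and straight chains

Throughout, $n$ is sufficiently large. Put
$$K=4^{\ell},\qquad k=40\ell,\qquad M=10^5\ell,\qquad S=\ell^7,\qquad D=K\,(MK^S)^k .$$
Then $\log D=O(\ell^9)$, so $D=n^{o(1)}$. Also, $2^\ell$ grows faster than any power of $\log n$.

In Sections 2–4 we assume that the strings have total length $N\le n$, that $D$ divides $N$, and that $N/K$ divides $|X|$ and $|Y|$. Section 5 arranges this.

**Alignments.** An *alignment* is a list of pairs $(\alpha_i,\beta_i)$ of positions in $X$ and $Y$, strictly increasing in both coordinates. ED is the minimum, over alignments, of the number of unpaired positions plus the number of pairs with unequal letters. LCS is the maximum number of pairs in an alignment that pairs only equal letters. Fix one of the two problems. We write $\operatorname{opt}$ for $\min$ in the case of ED and for $\max$ in the case of LCS.

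**Boxes.** A *box* $Q$ is given by two integer points $(x,y)\le(x',y')$ of $[0,|X|]\times[0,|Y|]$, its *endpoints*. It stands for the substrings $X(x,x']$ and $Y(y,y']$. Its *size* $|Q|$ is their total length, and $f(Q)\in[0,|Q|]$ is their ED or LCS. Let $Q_0$ be the box of the whole input.

A *chain* $C$ of $Q$ is a coordinatewise nondecreasing sequence of integer points from the first endpoint of $Q$ to the second. We also view $C$ as the list of boxes between consecutive points, and write $f(C)=\sum_{P\in C}f(P)$. Alignments can be concatenated, so $f(C)$ is never better than $f(Q)$.

**Straight chains.** For $s\in\{1,\dots,S\}$, an *$s$-straight chain* of $Q$ is any chain built as follows.

1. Choose a chain of $K^s$ boxes, called *blocks*, all of size $b=|Q|/K^s$, whose endpoints have coordinates divisible by $b/K$.
2. Divide the segment between the endpoints of each block into $M$ equal parts.

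The result has $m=MK^s$ boxes of equal size. Each block has $K+1$ possible shapes, so
$$Q\text{ has at most }(K+1)^{m/M}\text{ chains that are $s$-straight.}\tag{1}$$

**Levels.** Draw *scales* $s_0,\dots,s_{k-1}$ independently and uniformly from $\{1,\dots,S\}$. Set $N_0=N$ and $N_{j+1}=N_j/(MK^{s_j})$. Every $N_j/K$ is an integer, because $D$ divides $N$.

A *level-$j$ strip* is a region $iN_j\le x+y\le(i+1)N_j$ with $i$ an integer, $0\le i<N/N_j$. A *level-$j$ box* is a box whose endpoints lie on the two boundary lines of such a strip and have coordinates divisible by $N_j/K$. In particular, $Q_0$ has level 0.

For a box $Q$ of level $j<k$, let $\mathcal C(Q)$ be the set of its $s_j$-straight chains. This set is nonempty, as Lemma 3 will show. Each chain in it consists of level-$(j+1)$ boxes lying in distinct strips.

All coordinates that occur are multiples of $N_k/K\ge N/D$. Hence there are only $D^{O(1)}=n^{o(1)}$ boxes and blocks over all levels.

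Define the *straightened value* $F$ by
$$F(Q)=f(Q)\ \text{ at level }k,\qquad F(Q)=\operatorname*{opt}_{C\in\mathcal C(Q)}F(C)\ \text{ at levels }j<k,$$
where $F(C)=\sum_{P\in C}F(P)$. By induction, $F(Q)$ is the $f$-value of some chain of $Q$. So $0\le F(Q)\le|Q|$, and $F(Q)$ is never better than $f(Q)$.

Section 3 shows that $F$ is close to $f$. Section 4 shows how to estimate $F$ quickly.

## 3. Straightening loses little

**Lemma 2.** *Let $g$ be a $[0,1]$-valued step function on an interval of length at most $L$, and let $\mu=\int g$. Let $\Pi_1,\dots,\Pi_{S+1}$ be partitions into finitely many subintervals, each refining the previous one. Let $g_s$ be obtained by averaging $g$ on each cell of $\Pi_s$. Then*
$$\frac1S\sum_{s=1}^S\|g_{s+1}-g_s\|_1\le\frac{2\mu}{\ell^3}+\frac{2L}{K}.$$

*Proof.* Each term is at most $2\mu$, so we may assume $\mu>L/K$. Let $H_s=\int g_s\ln g_s$, with $0\ln0=0$. Since $g_s\le 1$, we have $H_s\le0$. By Jensen's inequality, $H_s\ge\mu\ln(\mu/L)\ge-2\ell\mu$.

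On each cell of $\Pi_s$, the function $g_s$ is constant and has the same integral as $g_{s+1}$. Together with Pinsker's inequality for $g_{s+1}/\mu$ and $g_s/\mu$, this gives
$$H_{s+1}-H_s=\int g_{s+1}\ln\frac{g_{s+1}}{g_s}\ \ge\ \frac{\|g_{s+1}-g_s\|_1^2}{2\mu}.$$
Summing over $s$ yields $\sum_s\|g_{s+1}-g_s\|_1^2\le4\ell\mu^2$. By Cauchy–Schwarz, the average in the lemma is at most $\sqrt{4\ell\mu^2/S}=2\mu/\ell^3$. ∎

Put $\delta=8M/\ell^3=O(\ell^{-2})$ and $w(Q)=f(Q)+2^{-\ell}|Q|$.

**Lemma 3.** *Every box $Q$ of level $j<k$ has chains $C_1,\dots,C_S$ such that $C_s$ is $s$-straight and*
$$\frac1S\sum_{s=1}^S|f(C_s)-f(Q)|\le\delta\,w(Q).$$

*Proof.* Fix an optimal alignment $(\alpha_i,\beta_i)_i$ of $Q$. Let $A(x)=\#\{i:\alpha_i\le x\}$ and $B(y)=\#\{i:\beta_i\le y\}$, extended linearly between integers. These functions, defined on the two sides of $Q$, have slopes 0 and 1.

*The cost of cutting.* An integer point $(x,y)$ *splits* pair $i$ if exactly one of $\alpha_i\le x$ and $\beta_i\le y$ holds. It splits exactly $|A(x)-B(y)|$ pairs. Given a chain $C$, discard every pair that is split by one of its points. Each discarded pair worsens the alignment by at most 2, and each remaining pair lies inside one box of $C$. Therefore
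$$|f(C)-f(Q)|\le2\sum_{\text{points }(x,y)\text{ of }C}|A(x)-B(y)|.\tag{2}$$

*The chains.* Draw the alignment as the usual monotone polygonal path between the endpoints of $Q$. It has a diagonal step from $(\alpha_i-1,\beta_i-1)$ to $(\alpha_i,\beta_i)$ for each $i$, and is otherwise horizontal or vertical. Every point of the path satisfies $A(x)=B(y)$. For $1\le s\le S+1$, the *$s$-marks* are the points of the path at which $x+y$ is a multiple of $|Q|/K^s$.

Fix $s\le S$ and let $h=|Q|/K^{s+1}$. Round each $s$-mark $(x,y)$ to $(h\lfloor x/h\rfloor,\,h\lceil y/h\rceil)$. This preserves monotonicity and the endpoints of $Q$. It also preserves $x+y$, which is a multiple of $h$. So the rounded marks form a valid chain of blocks. Dividing each block into $M$ equal parts gives $C_s$.

*The number of split pairs.* Let $A_s$ be the piecewise linear interpolant of $A$ at the $x$-coordinates of the $s$-marks. Define $B_s$ in the same way from $B$ and the $y$-coordinates.

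Let $(x,y)$ lie on the straight segment between consecutive $s$-marks $(x_0,y_0)$ and $(x_1,y_1)$. Then $A_s(x)=B_s(y)$, because both sides are affine along the segment and agree at its ends.

Between consecutive $(s+1)$-marks, $A$ increases by at most $h$. Hence $|A-A_{s+1}|\le h$ everywhere. Since $A_{s+1}(x_0)=A_s(x_0)$, we get
$$|A(x)-A_s(x)|\le h+\int_{x_0}^{x_1}|A_{s+1}'-A_s'|.$$
The same holds for $B$, so
$$|A(x)-B(y)|\le2h+\int_{x_0}^{x_1}|A'_{s+1}-A'_s|+\int_{y_0}^{y_1}|B'_{s+1}-B'_s|.$$
Each point of $C_s$ in the corresponding block is within $h$, in each coordinate, of a point of this segment. It therefore obeys the same bound with $4h$ in place of $2h$. Sum over the $M$ points of each of the $K^s$ blocks, and apply (2):
$$|f(C_s)-f(Q)|\le2M\Big(\frac{4|Q|}K+\|A'_{s+1}-A'_s\|_1+\|B'_{s+1}-B'_s\|_1\Big).\tag{3}$$

*Averaging over $s$.* The $x$-coordinates of the $s$-marks define nested partitions $\Pi_s$, and $A_s'$ is the average of $A'$ on each cell of $\Pi_s$. Apply Lemma 2 with $L=|Q|$ and the following $g$.

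- For LCS, take $g=A'$. Its integral is the number of pairs, which equals $f(Q)$.
- For ED, take $g=1-A'$. Its integral counts unpaired positions, so it is at most $f(Q)$.

In both cases $|g_{s+1}-g_s|=|A'_{s+1}-A'_s|$. Treat $B$ in the same way. The average of the right side of (3) is then at most
$$2M\Big(\frac{4f(Q)}{\ell^3}+\frac{8|Q|}K\Big)=\delta\Big(f(Q)+\frac{2\ell^3}{4^\ell}|Q|\Big)\le\delta\,w(Q).\qquad∎$$

**Corollary 4.** $\ \mathbb E\,|F(Q_0)-f(Q_0)|=O(1/\ell)\cdot w(Q_0)$.

*Proof.* Let $\gamma_j=(1+\delta)^{k-j}-1$. We show by downward induction on $j$ that, for any fixed $s_0,\dots,s_{j-1}$, every level-$j$ box $Q$ satisfies $\mathbb E|F(Q)-f(Q)|\le\gamma_jw(Q)$. This is trivial for $j=k$.

For $j<k$, let $C=C_{s_j}$ be the chain from Lemma 3. It does not depend on the later scales. Since $F(Q)$ lies between $f(Q)$ and $F(C)$,
$$|F(Q)-f(Q)|\le|f(C)-f(Q)|+\sum_{P\in C}|F(P)-f(P)|.$$
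Also $\sum_{P\in C}w(P)\le w(Q)+|f(C)-f(Q)|$. Take expectations, first over the later scales and then over $s_j$:
$$\mathbb E|F(Q)-f(Q)|\le\delta w(Q)+\gamma_{j+1}(1+\delta)w(Q)=\gamma_jw(Q).$$
Finally, $k\delta=O(1/\ell)$, so $\gamma_0=O(1/\ell)$. ∎

## 4. Estimating the straightened value

Fix the scales. Give every strip of levels $1,\dots,k$ an independent uniform sign. For a box $P$ of one of these levels, let $\sigma(P)$ be the sign of its strip at that level.

Let $R=k/4$ and $\eta=1/100$. We define estimates $T_0,\dots,T_R$ of $F$, of increasing precision. Set $T_0(Q)=0$ for every box. For $r\ge1$, set $T_r(Q)=f(Q)$ at level $k$, and at levels $j<k$ set
$$T_r(Q)=\operatorname*{opt}_{C\in\mathcal C(Q)}G_r(C),\qquad G_r(C)=\sum_{P\in C}\Big[T_r(P)+\sigma(P)\big(T_r(P)-T_{r-1}(P)\big)\Big].\tag{4}$$
The bracket averages to $T_r(P)$ over the sign, which will make the estimate accurate. It equals $T_{r-1}(P)$ when $\sigma(P)=-1$, which will make the estimate cheap.

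**Lemma 5.** *With probability $1-o(1)$ over the signs, $|G_R(C)-F(C)|\le N/K$ for every $C\in\mathcal C(Q_0)$.*

*Proof.* Fix a box $Q$ of level $j<k$ and an index $r\ge1$. Condition on the signs of levels greater than $j+1$. This determines $d(P)=T_r(P)-T_{r-1}(P)$ for all level-$(j+1)$ boxes $P$.

The $m=MK^{s_j}$ boxes of a chain $C\in\mathcal C(Q)$ have independent signs. By Hoeffding's inequality,
$$\Big|\sum_{P\in C}\sigma(P)d(P)\Big|\le\eta\,m\max_{P\in C}|d(P)|\tag{5}$$
fails with probability at most $2e^{-\eta^2m/2}$. By (1), there are at most $e^{2\ell m/M}\le e^{\eta^2m/4}$ chains. So (5) holds for all of them, except with probability $2e^{-\eta^2m/4}\le2e^{-K}\le 2/n$. There are $n^{o(1)}$ pairs $(Q,r)$. Hence, with probability $1-o(1)$, inequality (5) holds for all $Q$, $r$ and $C$. Assume that it does.

We claim that every level-$j$ box $Q$ satisfies
$$|T_r(Q)-F(Q)|\le3^{k-j}\eta^r|Q|\qquad(0\le r\le R).\tag{6}$$
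For $r=0$ this follows from $0\le F(Q)\le|Q|$. For $j=k$ and $r\geq1$ the error is zero.

For $j<k$ and $r\ge1$, use downward induction on $j$, and write $c=3^{k-j-1}$. Each box $P$ of a chain $C\in\mathcal C(Q)$ has size $|Q|/m$ and satisfies
$$|T_r(P)-F(P)|\le c\eta^r|P|,\qquad|d(P)|\le2c\eta^{r-1}|P|.$$
By (4) and (5),
$$|G_r(C)-F(C)|\le c\eta^r|Q|+\eta\cdot2c\eta^{r-1}|Q|=3^{k-j}\eta^r|Q|.\tag{7}$$
Taking the optimum over $C$ proves (6).

For $Q=Q_0$ and $r=R$, the bound in (7) is $3^{40\ell}\,100^{-10\ell}N=0.81^{10\ell}N\le N/K$. ∎

**Lemma 6.** *There is a procedure with running time $O(n^2/K)$ that gives up with probability at most $1/10$, and otherwise finds a chain $C^*\in\mathcal C(Q_0)$ optimizing $G_R$.*

*Proof.* A level-$k$ box lies in one strip of each level $1,\dots,k$. Call the box *live* if fewer than $R$ of these $k$ strips are negative.

Unfold (4), starting from $G_R$ at $Q_0$. Every branch of the recursion that reaches a given level-$k$ box passes through the same $k$ strips. Along a branch, the index $r$ never increases, and it drops by one at each negative strip. Since $T_0=0$, the values $G_R(C)$ for $C\in\mathcal C(Q_0)$ depend on $f$ only at live boxes.

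The $k$ signs of a live box sum to more than $k/2$. By Hoeffding's inequality, a given box is live with probability at most $2e^{-k/8}\le K^{-3}$. Give up if the fraction of live boxes exceeds $10K^{-3}$. By Markov's inequality, this has probability at most $1/10$.

A level-$k$ box is determined by its strip, its first $x$-coordinate and its shape. So the number of level-$k$ boxes is at most
$$\frac N{N_k}\Big(\frac{KN}{N_k}+1\Big)(K+1)=O\Big(\frac{K^2N^2}{N_k^2}\Big).$$
Compute $f$ on each live box in time $O(N_k^2)$, for a total of $O(N^2/K)$. Use 0 in place of $f$ on the other level-$k$ boxes. This does not affect $G_R$ at $Q_0$.

Now evaluate (4) from level $k-1$ up to level 0. Each optimum is a shortest or longest path problem in an acyclic graph. Its edges are the possible blocks, each weighted by the sum of its $M$ brackets. There are $n^{o(1)}$ such problems, each of size $n^{o(1)}$. All numbers are integers of absolute value at most $3^kN$, so they fit in $O(1)$ words. The optimal path for $Q_0$ and $r=R$ gives $C^*$. ∎

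## 5. Proof of Theorem 1

Let $\mathrm{OPT}$ be the optimal value for the input strings. Run the exact algorithm for small values with $t=\lceil n/2^\ell\rceil$, in time $O(n^2/2^\ell)$. If it does not solve the instance, then
$$\mathrm{OPT}>n/2^\ell,\qquad\text{and hence}\qquad n/K<2^{-\ell}\,\mathrm{OPT}.\tag{8}$$

**Divisibility.** Delete fewer than $D$ letters from the ends of the strings, so that $D$ divides the total length $N$. Then delete fewer than $N/K$ letters from the end of $X$, so that $N/K$ divides $|X|$. Append equally many arbitrary letters to $Y$. The assumptions of Section 2 now hold.

At most $D+2n/K\le3n/K$ letters were deleted or appended. So $|f(Q_0)-\mathrm{OPT}|\le3n/K$, and $w(Q_0)=O(\mathrm{OPT})$ by (8). An alignment of the new strings gives one of the original strings that is worse by at most $3n/K$: discard the pairs that use appended letters.

**One trial.** Draw the scales and the signs, and find $C^*$ by Lemma 6. Align each box of $C^*$ optimally and concatenate the results. The chain has $m\ge K$ boxes of size $N/m$, so this takes time $O(N^2/m)=O(n^2/K)$. It produces an alignment of value $f(C^*)$.

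With probability at least $1-\frac1{10}-\frac1{10}-o(1)\ge\frac12$, all of the following hold.

- The procedure of Lemma 6 does not give up.
- $|F(Q_0)-f(Q_0)|=O(\mathrm{OPT}/\ell)$, by Corollary 4 and Markov's inequality.
- The conclusion of Lemma 5 holds, and therefore $|F(C^*)-F(Q_0)|\le2N/K$.

The value $f(C^*)$ lies between $f(Q_0)$ and $F(C^*)$. So, by (8), the resulting alignment of the original strings has value within
$$O(\mathrm{OPT}/\ell)+O(n/K)=O(\mathrm{OPT}/\ell)$$
of $\mathrm{OPT}$.

**Repetition.** Run $\lceil\log_2n\rceil$ independent trials and output the best alignment found, or the empty alignment if every trial gives up. The failure probability is at most $1/n$. The trials take time $O(n^2\log n/4^\ell)=O(n^2/2^\ell)$. ∎

## References

[ABW] A. Abboud, A. Backurs, V. Vassilevska Williams. Tight hardness results for LCS and other sequence similarity measures. FOCS 2015.

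[AKO] A. Andoni, R. Krauthgamer, K. Onak. Polylogarithmic approximation for edit distance and the asymmetric query complexity. FOCS 2010.

[AN] A. Andoni, N. S. Nosatzki. Edit distance in near-linear time: it's a constant factor. FOCS 2020.

[BI] A. Backurs, P. Indyk. Edit distance cannot be computed in strongly subquadratic time (unless SETH is false). *SIAM J. Comput.* 47(3), 2018.

[BJK] C. Beck, A. Jentzen, T. Kruse. Nonlinear Monte Carlo methods with polynomial runtime for high-dimensional iterated nested expectations. arXiv:2009.13989.

[BK] K. Bringmann, M. Künnemann. Quadratic conditional lower bounds for string problems and dynamic time warping. FOCS 2015.

[CDGKS] D. Chakraborty, D. Das, E. Goldenberg, M. Koucký, M. Saks. Approximating edit distance within constant factor in truly sub-quadratic time. *J. ACM* 67(6), 2020.

[CT] T. Cover, J. Thomas. *Elements of Information Theory*, 2nd ed. Wiley, 2006.

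[Gil] M. B. Giles. Multilevel Monte Carlo path simulation. *Operations Research* 56(3), 2008.

[Gor] E. Gorbachev. Factor three approximation for edit distance. arXiv:2610.01311, 2026. Another version is titled "Edit distance approximation: subquadratic factor three and Monge approximation schemes". I have not seen that version and make no comparison with it.

[GRS] E. Goldenberg, A. Rubinstein, B. Saha. Does preprocessing help in fast sequence comparisons? STOC 2020.

[Hei] S. Heinrich. Monte Carlo complexity of global solution of integral equations. *J. Complexity* 14(2), 1998.

[Hir] D. S. Hirschberg. Algorithms for the longest common subsequence problem. *J. ACM* 24(4), 1977.

[Hoe] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 1963.

[MR] X. Mao, A. Rubinstein. Approximation schemes for edit distance and LCS in quasi-strongly subquadratic time. arXiv:2603.29702, 2026.

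[Nos] N. S. Nosatzki. Approximating the longest common subsequence problem within a sub-polynomial factor in linear time. arXiv:2112.08454.

[OAI] OpenAI. An almost-linear approximation scheme for edit distance. Preprint, 24 September 2026, github.com/openai/math.

[Ukk] E. Ukkonen. Algorithms for approximate string matching. *Information and Control* 64, 1985.
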